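\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Algebras with an analytic generator]{Algebras with two generators, one of which is analytic on the closed disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonconstant function holomorphic near the closed unit disk, and let $g$ be any bounded holomorphic function. We characterize the pairs for which $\Cc[f,g]$ is dense, or has closure of finite codimension, in the Hardy spaces and in the disk algebra. This extends the theorem of Stessin and Thomas, in which $f$ is a finite Blaschke product. We also compute the codimension in the Hardy spaces, and determine the closure in the disk algebra whenever $f$ and $g$ separate points.
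\end{abstract}

\maketitle

\section{Introduction}

Two functions $f,g$ that generate the disk algebra $A$ must separate the points of $\overline\Dd$, and their derivatives can have no common zero in $\Dd$. For sufficiently regular generators, conditions of this kind are also sufficient \cite{W1,SW}. In general they are not, because singular inner functions give a further obstruction \cite{W2}. Stessin and Thomas \cite{ST} found the exact criterion when one generator is a finite Blaschke product $B$. Put
\[
\Gamma_B(g)(z)=\prod_w\frac{g(z)-g(w)}{z-w},
\]
where $w$ runs through the other solutions of $B(w)=B(z)$.

\medskip\noindent
{\bf Theorem A} \cite{ST}. {\em For $g\in H^\infty$ and $p>0$, the closure of $\Cc[B,g]$ in $H^p$ contains $\Gamma_B(g)H^p$. It equals $H^p$ if and only if $\Gamma_B(g)$ is outer. It has finite codimension if and only if the inner factor of $\Gamma_B(g)$ is a finite Blaschke product.}
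\medskip

They single out as an open problem the case where $B$ is replaced by a function $f$ analytic near $\overline\Dd$, with no further assumption on $g$. That case is the subject of this paper.

The proof of Theorem A interpolates on the fibers of $B$, which all have the same cardinality. The fibers of $f$ change size across the curve $f(\Tt)$, and this affects the result as well as the method. The closure may contain no nonzero $z$-invariant subspace (Section \ref{sec:inv}). A global obstruction also appears. For example, $f(z)=e^{\pi z}$ is univalent in $\Dd$, but $f(i)=f(-i)$. So $\int_E h\,df=0$ for every $h\in\Cc[f]$, where $E$ is the right half of $\Tt$, and $\Cc[f]$ is not dense in $H^2$.

\bigskip\noindent
{\bf Notations and statements of results}
\smallskip

Throughout, $f$ is nonconstant and holomorphic near $\overline\Dd$, $g\in H^\infty$, and $\cala=\Cc[f,g]$. Closures in $H^\infty$ are weak-star closures. Set
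\[
V=\Big\{(z,w)\in\Dd^2:\frac{f(z)-f(w)}{z-w}=0\Big\},\qquad
\Gamma(z,w)=\frac{g(z)-g(w)}{z-w}\ \text{ on }V .
\]
We call $\Gamma$ \emph{outer} if $\Gamma\circ\Phi$ is an outer function for every holomorphic map $\Phi:\Dd\to V$, constant maps included. We call it \emph{outer near the boundary} if, for some compact $V_0\subset V$, this holds for every $\Phi:\Dd\to V\setminus V_0$. The zero set of $\Gamma$ is then a compact analytic set, hence finite. We write $\nu(\Gamma)$ for the number of zeros, counted with multiplicity on the normalization of $V$.

A \emph{cycle} is a measurable set $E\subset\Tt$, neither null nor of full measure, such that $\int_E h\,df=0$ for all $h\in\cala$.

A function $h$ satisfies the \emph{interior conditions} if, for each $\lambda_0$, it can be written near $f^{-1}(\lambda_0)\cap\Dd$ as a finite sum $\sum a_j(f)g^j$ with the $a_j$ holomorphic near $\lambda_0$.

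\medskip\noindent
{\bf Theorem B.} {\em Let $1\le p\le\infty$.
\begin{enumerate}
\item $\cala$ is dense in $H^p$ if and only if there is no cycle and $\Gamma$ is outer.
\item $\overline\cala$ has finite codimension in $H^p$ if and only if there is no cycle and $\Gamma$ is outer near the boundary.
\item In that case $\overline\cala$ consists of the functions in $H^p$ that satisfy the interior conditions, and its codimension is $\nu(\Gamma)/2$.
\end{enumerate}
For pairs without a cycle, the same statements hold for $0<p<1$.}
\medskip

In the disk algebra, the critical points of $f$ on the circle play a special role. Let $f$ have multiplicity $n$ at $\zeta\in\Tt$. Choose a coordinate $t$ centered at $\zeta$ in which $f=f(\zeta)+ct^n$ and the inner normal is the positive real direction. Near $\zeta$ the disk becomes
\[
\Omega=\{0<|t|<r,\ \vartheta_-(|t|)<\arg t<\vartheta_+(|t|)\},\qquad \vartheta_\pm(0)=\pm\pi/2,
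\]
with $r$ small. Let $\sigma t=e^{2\pi i/n}t$, and put
\[
W_m=\{t\in\Omega:\arg t+2\pi m/n<\vartheta_+(|t|)\},\qquad u_m=g\circ\sigma^m-g\ \text{ on }W_m .
\]
The set $W_m$ is a curvilinear sector for $m<n/2$, a cusp or empty for $m=n/2$, and empty for $m>n/2$.

Suppose that $g\in A$ and that $f,g$ separate the points of $\overline\Dd$. For $m\ge1$, $u_m$ has no zero on $\overline{W_m}\setminus\{0\}$. Its inner factor is therefore either constant or a singular function $\theta$ with its mass at the vertex. In the second case we call $m$ a \emph{singular index} at $\zeta$. For $m<n/2$ this means that, for some $c>0$ and all small $s>0$,
\begin{equation}\label{decay}
|g(se^{i\pi m/n})-g(se^{-i\pi m/n})|\le\exp\big(-c\,s^{-n/(n-2m)}\big).
\end{equation}

\medskip\noindent
{\bf Theorem C.} {\em Let $g\in A$.
\begin{enumerate}
\item $\cala$ is dense in $A$ if and only if $f,g$ separate the points of $\overline\Dd$, $f'$ and $g'$ have no common zero in $\Dd$, and no critical point of $f$ on $\Tt$ has a singular index.
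\item $\overline\cala$ has finite codimension in $A$ if and only if there is no cycle, $\Gamma$ is outer near the boundary, and $(f,g)$ identifies only finitely many pairs of points of $\overline\Dd$.
\end{enumerate}}
\medskip

When a singular index occurs the codimension is infinite, but the closure can still be described. Let $\calb_\zeta$ be the algebra of $h\in A$ such that $h\circ\sigma^m-h\in\theta H^\infty(W_m)$.

\medskip\noindent
{\bf Theorem D.} {\em Let $g\in A$, and let $f,g$ separate the points of $\overline\Dd$. Each $\zeta\in\Tt$ has at most one singular index $m$. If it has one, every $h\in\calb_\zeta$ has a nontangential asymptotic expansion $\hat h\in\Cc[[\tau]]$ in powers of $\tau=t^{n/m}$.

A function $h\in A$ lies in the uniform closure of $\cala$ if and only if it satisfies the interior conditions and, at each $\zeta$ with a singular index,
\begin{enumerate}
\item $h\in\calb_\zeta$;
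\item $\hat h$ agrees to every finite order with a polynomial in $\hat f$ and $\hat g$.
\end{enumerate}}
\medskip

Section \ref{sec:aux} describes the level sets of $f$ and proves a Phragm\'en--Lindel\"of lemma. Necessary conditions are obtained in Section \ref{sec:nec}. Sections \ref{sec:main} and \ref{sec:disk} reduce the theorems to two statements about annihilating measures, and Section \ref{sec:disk} also discusses earlier work and what remains open. Section \ref{sec:inv} contains an example. The two statements are proved in Section \ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}

Standard facts on Hardy spaces, the Smirnov class $N^+$ and Cauchy integrals are used freely; see \cite{D,G}.

\subsection{Level sets of $f$}\label{level}
Let $\Sigma=f(\Tt)$ and $\lambda_0\in\Sigma$. Choose an integer $M$ divisible by $4n$ for each multiplicity $n$ of $f$ on $f^{-1}(\lambda_0)\cap\overline\Dd$, and put $\lambda=\lambda_0+\omega^M$. The solutions of $f(z)=\lambda$ near $\overline\Dd$ are holomorphic functions $z(\omega)$ near $0$.

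If $z(0)\in\Dd$, we call this branch a \emph{full sheet}. If $z(0)\in\Tt$, the set where $z(\omega)\in\Dd$ is a union of sectors of opening at most $\pi/4$, bounded by regular analytic arcs issuing from $0$. We call the restriction of the branch to one of these sectors a \emph{partial sheet}. Sheets are written $z_a$, and $g_a=g\circ z_a$.

Near $0$, two of these arcs either coincide or meet only at $0$, with finite order of contact. Hence $\Sigma$ is a finite graph. Fix a finite set $S$, containing the critical values of $f$ on $\overline\Dd$, such that $\Sigma\setminus S$ is a finite union of disjoint open analytic arcs over which $f|_\Tt$ is a covering. We call these arcs \emph{edges}, and the components of $\Cc\setminus\Sigma$ \emph{faces}.

\subsection{Functions of moderate growth}
We call the above arcs in the $\omega$-plane \emph{rays}, and write $d(\omega)$ for the distance to their union. A \emph{sector} extends counterclockwise from one ray, its \emph{initial side}, to another, its \emph{final side}. A \emph{cell} is a sector containing no ray. Sectors are cut off at a small radius, which is decreased when necessary. Functions on a sector are extended by zero.

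The functions we consider are holomorphic in each cell and, near each point $\omega\ne0$ of a ray, belong on each side to some Hardy class $H^q$, $q>0$. Such a function $F$ is called
\begin{itemize}
\item \emph{tame} on a side of a sector if its boundary values there are in $L^q(ds)$ for some $q>0$;
\item \emph{integrable} on a side if it is locally $H^1$ there, away from $0$, and $\omega^NF$ has boundary values in $L^1(ds)$ for some $N$;
\item \emph{moderate} if $|F|\le Cd^{-N}$ for some $C,N$, and $F$ is tame on both sides of every cell;
\item \emph{nearly holomorphic} in a sector if it is the sum of a function holomorphic there and a moderate function.
\end{itemize}
We record four elementary facts.

(a) If $|F|\le C|\omega|^{-N}\sum|F_i|$ for finitely many moderate $F_i$, then $F$ is moderate.

(b) The Cauchy integral of a finite measure on the rays is moderate. On the ray carrying the measure this is the theorem of Kolmogorov and Smirnov. On the other rays it follows from the finite order of contact.

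(c) If $F$ is moderate, then $|F|^q$ is integrable with respect to area for some $q>0$. If $F$ is also holomorphic in an open set $W$, the mean value inequality gives $|F|\le C\dist(\cdot,\partial W)^{-N}$. In particular, an isolated singularity at $0$ is at worst a pole.

(d) A function holomorphic in a sector and integrable on a side is nearly holomorphic across that side. To see this, subtract from $\omega^NF$ the Cauchy integral of its jump.

\begin{lemma}\label{smirnov}
Let $G$ be holomorphic in $\Dd$, with $|G(z)|\le C(1-|z|)^{-N}$. Suppose that $G$ is locally of Smirnov class at each point of $\Tt$ outside a finite set $Z$, and that $\log^+|G|\in L^1(\Tt)$. Then $G\in N^+$.
\end{lemma}

\begin{proof}
Let $O$ be the outer function with $|O|=\max(1,|G|)$ on $\Tt$. The function $v=\log^+|G/O|$ tends to $0$ at each point of $\Tt\setminus Z$. Extended by zero, it is subharmonic in $\Cc\setminus Z$. Averaging over the disk with center $z$ and radius $\frac12\dist(z,Z)$ gives $v(z)\le C+C\log^+(1/\dist(z,Z))$. By the maximum principle, $v\le\varepsilon\sum_{\zeta\in Z}\operatorname{Re}(1-\bar\zeta z)^{-1/2}$ for every $\varepsilon>0$. So $|G|\le|O|$.
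\end{proof}

\begin{lemma}\label{PL}
Let $F$ be nearly holomorphic in a sector $W$ and tame on both its sides. If $uF$ is moderate for some bounded outer function $u$ on $W$, then $F$ is moderate.

If moreover $F$ is holomorphic in $W$, locally $H^1$ on the sides, and has boundary values in $L^1(ds)$, then $\int_{\partial W}hF\,d\omega=0$ for all $h\in H^\infty(W)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is holomorphic. After decreasing the radius, $F\in L^q(\partial W,ds)$ for some $q>0$. Let $\phi:\Dd\to W$ be conformal, and put $G=(F\circ\phi)(\phi')^{1/q}$. Then $G$ has boundary values in $L^q(\Tt)$.

By (c) and the Koebe distortion theorem, $(u\circ\phi)G$ satisfies the growth condition of Lemma \ref{smirnov}. It is locally of Smirnov class off a finite set, because $\phi$ continues across the analytic arcs of $\partial W$. So it lies in $N^+$. Since $u$ is outer, $G\in N^+\cap L^q=H^q$.

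Thus $|G(z)|^q\le C/(1-|z|)$, which gives $|F|^q\le C/\dist(\cdot,\partial W)$. On the rays inside $W$ this is $O(|\omega|^{-N})$, so $F$ is moderate. For the last assertion take $q=1$.
\end{proof}

\section{Necessary conditions for density or finite codimension}\label{sec:nec}

The first lemma is the classical computation of the $\delta$-invariant of a plane curve.

\begin{lemma}\label{delta}
If $\Gamma$ has finitely many zeros, the interior conditions amount to $\nu(\Gamma)/2$ independent linear conditions on finitely many Taylor coefficients. A function satisfying them agrees with an element of $\cala$ to any given order on any given finite subset of $\Dd$.
\end{lemma}

\begin{proof}
Let $z_1(\lambda),\dots,z_n(\lambda)$ be the solutions of $f(z)=\lambda$ near $X=f^{-1}(\lambda_0)\cap\Dd$. The holomorphic germs at $X$ form a free module over the germs at $\lambda_0$, with basis $1,z,\dots,z^{n-1}$. The germs $\sum a_j(f)g^j$ form the submodule spanned by $1,g,\dots,g^{n-1}$.

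The determinant of this system in the basis is a quotient of Vandermonde determinants, namely $\prod_{i<j}\Gamma(z_i,z_j)$. Its order at $\lambda_0$ is the codimension of the submodule. It is also half the number of zeros of $\Gamma$ above $\lambda_0$. The submodule contains all multiples of some power of $f-\lambda_0$, so it is defined by conditions on Taylor coefficients. For the last assertion, replace the $a_j$ by Hermite interpolation polynomials.
\end{proof}

\begin{theorem}\label{nec}
Let $0<p\le\infty$. If $\overline\cala$ has finite codimension in $H^p$, then $\Gamma$ is outer near the boundary and, when $p\ge1$, there is no cycle. If $\cala$ is dense, then $\Gamma$ is outer.
\end{theorem}

\begin{proof}
The case $p=\infty$ follows from the case $p=2$. Multiplication by $f$ acts on the finite-dimensional space $H^p/\overline\cala$. Hence $Q(f)H^p\subset\overline\cala$ for some polynomial $Q\ne0$, and we can take $Q=1$ if $\cala$ is dense.

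Let $p\ge1$, and let $E$ be a cycle. Then $1_EQ(f)\,df$ annihilates all polynomials. By the F. and M. Riesz theorem, $1_EQ(f)f'\in H^1$. This is impossible, since that function vanishes on a set of positive measure but not almost everywhere.

Write $Q(f)=bO$, with $b$ a finite Blaschke product and $O$ outer. Let $V_0=V\cap\{|z|,|w|\le r\}$, where the zeros of $b$ and $f'$ in $\Dd$ have modulus less than $r<1$. Let $\Phi=(\alpha,\beta)$ map $\Dd$ into $V\setminus V_0$. Then $\alpha\not\equiv\beta$. Since $f\circ\alpha=f\circ\beta$, we have $|Q(f\circ\alpha)|\ge c|O\circ\alpha|\,|O\circ\beta|$, so $Q(f\circ\alpha)$ is outer.

The operator $h\mapsto h\circ\alpha-h\circ\beta$ is continuous on $H^p$ and maps $\cala$ into $uH^\infty$, where $u=g\circ\alpha-g\circ\beta$. Applying it to $zQ(f)$ shows that $u\not\equiv0$ and that the inner factor of $u$ divides $\alpha-\beta$. Conversely, $g$ is a limit of polynomials in $H^2$, so the inner factor of $\alpha-\beta$ divides $u$. Hence $\Gamma\circ\Phi$ is outer.

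If $Q=1$, this argument applies to every $\Phi:\Dd\to V$ with $\alpha\not\equiv\beta$. Any other $\Phi$ is a constant $(a,a)$ with $f'(a)=0$, and density forces $\Gamma(a,a)=g'(a)\ne0$.
\end{proof}

\section{Main results: sufficient conditions}\label{sec:main}

The converse rests on the following theorem, whose proof is postponed to Section \ref{sec:proof}.

\begin{theorem}\label{main}
Suppose that there is no cycle and that $\Gamma$ is outer near the boundary. Let $\mu$ be a measure on $\Tt$ annihilating $\cala$.
\begin{enumerate}
\item If $\mu$ is absolutely continuous, the functional $h\mapsto\int h\,d\mu$ on $H^\infty$ is a finite linear combination of functionals $h\mapsto h^{(j)}(z_0)$, with $j\ge0$ and $z_0\in\Dd$.
\item Suppose that $g\in A$ and that only finitely many pairs of points of $\overline\Dd$ are identified. Then the same holds on $A$ for every $\mu$, if we also allow evaluations at the points of a finite subset of $\Tt$ independent of $\mu$.
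\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem B and of Theorem C(2)]
Assume the hypotheses of Theorem \ref{main}. For $1\le p\le\infty$, the continuous functionals on $H^p$ are given by absolutely continuous measures. By Theorem \ref{main} and Lemma \ref{delta}, those that annihilate $\cala$ annihilate every function satisfying the interior conditions. These conditions are continuous and hold on $\cala$, which proves (3).

For $p<1$, the functions in $H^2$ satisfying these finitely many conditions are dense among those in $H^p$, so (3) holds again. Together with Theorem \ref{nec}, this gives (1) and (2).

In the disk algebra, Theorem \ref{main}(2) and Lemma \ref{delta} show that the annihilator of $\cala$ is finite-dimensional. Conversely, finite codimension in $A$ implies finite codimension in $H^2$, so Theorem \ref{nec} applies. Moreover $Q(f)A\subset\overline\cala$ for some polynomial $Q\ne0$, so all identified pairs lie in the finite zero set of $Q(f)$.
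\end{proof}

Let us recover the criteria of Theorem A. If $f=B$, then near the circle $V$ is the union of the graphs of the branches $w=\varphi_j(z)$, $j\ge1$, and $\Gamma_B(g)=\prod_j\Gamma(z,\varphi_j(z))$. So $\Gamma$ is outer near the boundary exactly when the inner factor of $\Gamma_B(g)$ is a finite Blaschke product.

There is no cycle when $\Gamma_B(g)\not\equiv0$. Indeed, put $\varphi_0(z)=z$. If $E$ were a cycle, the F. and M. Riesz theorem would give $\sum_{j\ge0}(1_Eg^l)\circ\varphi_j\in H^\infty$ for all $l$. Combining these functions with the coefficients of $\prod_{j\ge1}(x-g\circ\varphi_j)$ would give $1_E\prod_{j\ge1}(g-g\circ\varphi_j)\in H^\infty$, which is impossible.

Theorem B(3) now adds that the codimension in Theorem A is half the number of zeros of $\Gamma_B(g)$.

\section{Applications to the disk algebra}\label{sec:disk}

In this section $g\in A$, and $f,g$ separate the points of $\overline\Dd$.

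Let $\Xi$ map $W_l$ conformally onto the right half-plane, with the vertex going to $\infty$. A singular function with its mass at the vertex has the form $e^{-c\,\Xi}$, up to a unimodular constant. If $l<n/2$, then $\Xi$ is asymptotic to a constant times $t^{-\rho_l}$, where $\rho_l=n/(n-2l)$ \cite[Theorem 3.9]{P}. The logarithm of an outer function is $o(|\Xi|)$ nontangentially, so this justifies \eqref{decay}.

In a cusp, Ahlfors' distortion theorem gives $\log|\Xi|\ge c/|t|$ near the vertex. On the middle third of each cross-cut $|t|=s$, both sides have harmonic measure bounded below, so $\operatorname{Re}\Xi\ge c|\Xi|$ there.

Fix a singular index $m$, and write $W=W_m$. Put $\rho=\rho_m$ if $m<n/2$; otherwise let $\rho$ be any number larger than all the $\rho_l$. Then
\begin{equation}\label{theta}
|\theta(t)|\le C\exp(-c|t|^{-\rho})
\end{equation}
on the middle thirds of the cross-cuts of $W$ and, if $m<n/2$, on each proper subsector.

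Let $\gamma$ be the curve of midpoints of the cross-cuts. Let $\Pi\subset\Omega$ be the region between $\gamma$ and $\sigma^m\gamma$; it is mapped by $\tau=t^{n/m}$ onto a slit disk. A \emph{central region} is a set $\overline\Pi\cup\{|\arg t|\le\pi/2-\varepsilon\}$, near $t=0$. Put $\Omega'=\Omega\cap\{|t|<r/2\}$.

\begin{lemma}\label{heine}
\begin{enumerate}
\item For each $N\ge0$ there is a bounded operator $\calh_N:\theta H^\infty(W)\to H^\infty(\Omega')$ such that
\[
(\calh_Nv)\circ\sigma^m-\calh_Nv=v,
\]
and $\calh_Nv=O(\tau^N)$ in central regions. If $v/\tau^N$ is bounded, then $\calh_Nv=\tau^N\calh_0(v/\tau^N)$.
\item Each $h\in\calb_\zeta$ has an asymptotic expansion $\hat h\in\Cc[[\tau]]$, uniform in central regions. Its coefficients are continuous functionals of $h$.
\item If $0<l<m$, then $|u_l(t)|\ge c|t|^N$ for some $c>0$ and $N$, whenever $t$ and $\sigma^lt$ lie in a given central region and are small.
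\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\Pi$, regarding $v$ near $\gamma$ as a function of $\tau$, put
\[
\calh_Nv=\frac{\tau^N}{2\pi i}\int_{\tau(\gamma)}\frac{v(\xi)\,d\xi}{\xi^N(\tau-\xi)},
\]
with $\gamma$ oriented away from $0$. We have $|v|\le\|v\|_\infty|\theta|$, and \eqref{theta} holds within a distance $|t|^e$ of $\gamma$, for some $e$. So the contour can be moved to stay at a distance from $\tau$ that is at least a fixed power of $|\xi|$. This gives $|\calh_Nv|\le C_N\|v\|_\infty|\tau|^N$ on $\overline\Pi\cap\Omega'$.

The jump across the slit gives the functional equation on $\gamma$, and that equation continues $\calh_Nv$ to $\Omega'$. Each new value is a value on $\overline\Pi$, at a point of the same modulus, plus at most $n$ values of $\pm v$. In a central region these last values satisfy \eqref{theta}. This proves (1).

Let $h\in\calb_\zeta$ and $u=h\circ\sigma^m-h$. The function $h-\calh_Nu$ is bounded and invariant under $\sigma^m$. Hence
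\begin{equation}\label{split}
h=\calh_Nu+\phi_N(\tau),
\end{equation}
with $\phi_N$ holomorphic at $0$ and depending continuously on $h$. Since $\calh_0u-\calh_Nu$ is a polynomial in $\tau$ of degree less than $N$, (2) follows.

For (3), it suffices to show that $\hat g$ is not invariant under $\tau\mapsto e^{2\pi il/m}\tau$. On the two half-lines $\arg t=\pm\pi l/n$ we have $|\tau-\xi|\ge c|\xi|$ for $\xi\in\tau(\gamma)$. By \eqref{theta}, the remainder of $\hat g$ after $N$ terms is at most $C^{N+1}N^{N/\rho'}|\tau|^N$ there, where $\rho'=m\rho/n$.

Suppose that $\hat g$ is invariant. Taking $N$ close to a small multiple of $|\tau|^{-\rho'}$ gives $|u_l|\le C\exp(-c|t|^{-\rho})$ on the bisector of $W_l$. But $u_l$ is bounded and has no zeros, so Harnack's inequality gives $-\log|u_l|\le C|t|^{-\rho_l}$ there. This contradicts $\rho>\rho_l$.
\end{proof}

By (3) and \eqref{decay}, no $l<m$ is a singular index. Hence the singular index is unique. The next statement is proved in Section \ref{sec:proof}.

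\begin{proposition}\label{sepcase}
Let $\mu$ annihilate $\cala$. There are a finite set $X\subset\overline\Dd$ and an integer $N$ with the following property. Suppose that $h\in A$ vanishes on $X$, and to order $N$ on $X\cap\Dd$. Suppose also that $h\in\calb_\zeta$ and $\hat h=O(\tau^N)$ at each $\zeta$ with a singular index. Then $\int h\,d\mu=0$.
\end{proposition}

\begin{proof}[Proof of Theorem D and of Theorem C(1)]
The algebra $\calb_\zeta$ is closed and contains $\cala$, and $h\mapsto\hat h$ is multiplicative. So the conditions of Theorem D are necessary, by Lemmas \ref{delta} and \ref{heine}.

Suppose that $h$ satisfies them, and let $\mu$ annihilate $\cala$. The finitely many points involved in Proposition \ref{sepcase} have distinct images in $\Cc^2$. At each of them, some polynomial in $f,g$ matches $h$ to the required order. By Hermite interpolation in $\Cc^2$, a single polynomial $P$ does so at all of them. Applying the proposition to $h-P(f,g)$ gives $\int h\,d\mu=0$. Hence $h\in\overline\cala$.

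For a separating pair, the zeros of $\Gamma$ are the points $(a,a)$ with $f'(a)=g'(a)=0$. Also $z\notin\calb_\zeta$. Theorem C(1) follows.
\end{proof}

\medskip\noindent
{\bf Comparison with previous results}
\smallskip

Wermer \cite{W1} treated generators that are both analytic on $\overline\Dd$; see also Bishop \cite{Bi}. Blumenthal (see \cite[Section 7]{ST}) and Sibony and Wermer \cite{SW} weakened this to boundary smoothness of both generators. Dritschel, Est\'evez and Yakubovich \cite{DEY} give sufficient conditions for families whose members are unimodular on arcs covering the boundary. They record the general two-generator problem as open. Agler and McCarthy \cite{AM} computed the codimension for two finite Blaschke products.

The closest results are Theorem A, its disk algebra version in \cite{ST}, and an unpublished theorem of J. Jones reported in \cite{W2}. Jones found the singular inner obstruction and settled the case $f=(z-1)^3$, which is \eqref{decay} with $n=3$, $m=1$. Wermer asked in \cite{W2} for the analogue when $f$ is any function analytic on $\overline\Dd$, and Theorem C(1) supplies it.\footnote{This account of \cite{W2} is given from memory. No proof here depends on it.}

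The use of Cauchy transforms, Hankel determinants and Privalov's theorem in Section \ref{sec:meas} goes back to Wermer, Bishop and Royden \cite{W1,Bi,R}. Lemma \ref{heine} adapts the Cauchy--Heine transform and Watson's lemma from the theory of summable series \cite{Ba}.

Three questions are not settled here. We do not treat pairs in which neither generator is analytic on $\overline\Dd$. Closures of infinite codimension are determined only in $A$, and only for separating pairs. Finally, we do not know whether the absence of cycles is necessary when $p<1$.

\section{$z$-invariant subspaces in the closure}\label{sec:inv}

The following example shows that the first assertion of Theorem A does not extend, and that condition (2) of Theorem D does not follow from condition (1).

\medskip\noindent
{\bf Example.} Let $t=1-z$, $f=t^5$ and $\tau=t^{5/2}$. The function $v=t\exp(-t^{-5})$ is bounded on bounded parts of the sector $-\pi/2<\arg t<-3\pi/10$. Apply the construction of Lemma \ref{heine}(1) to a large half-disk in place of $\Omega$. It gives a function $H$, bounded and holomorphic for $\operatorname{Re}t>0$, $|t|<3$, with $H\circ\sigma^2-H=v$. Put $g=\tau^3(1+\varepsilon H)\in A$. Then
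\[
u_1=-\tau^3(2+\varepsilon H+\varepsilon H\circ\sigma),\qquad u_2=\varepsilon\tau^3v .
\]
For small $\varepsilon>0$ the pair $f,g$ therefore separates the points of $\overline\Dd$, and $2$ is a singular index at $\zeta=1$.

Here $\hat f=\tau^2$, and $\hat g$ has order $3$. By Theorem D, the uniform closure of $\cala$ consists of the $h\in\calb_1$ such that $\hat h$ has no term in $\tau$. In particular $(1-z)^{5/2}$ lies in $\calb_1$ but not in the closure.

Suppose that $h$ and $zh$ both lie in the closure of $\cala$, in $A$ or in some $H^p$. Then $\theta$ divides
\[
\big((th)\circ\sigma^2-th\big)-t\,(h\circ\sigma^2-h)=(e^{4\pi i/5}-1)\,t\,h\circ\sigma^2
\]
on $W_2$. So $h=O(\exp(-c|t|^{-5}))$ along a nontangential half-line, which forces $h=0$. Thus the closure contains no nonzero $z$-invariant subspace.

\section{Proof of the main theorems}\label{sec:proof}

We assume either the hypotheses of Theorem \ref{main}, or that $g\in A$ and $f,g$ separate the points of $\overline\Dd$. We refer to the latter as the \emph{separating case}. In both cases $\Gamma$ has finitely many zeros, and we add their images under $f$ to $S$. In the situation of Theorem \ref{main}(2) we also add the images of the identified pairs.

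\subsection{Annihilating measures}\label{sec:meas}

The following lemma replaces the absence of cycles in the separating case.

\begin{lemma}\label{nocycle}
In the separating case, let $E\subset\Tt$ be measurable. Suppose that $\int_E\frac{P(g)\,df}{f-\lambda}$ is bounded on $\Cc\setminus\Sigma$ for each polynomial $P$. Then $E$ is null or has full measure.
\end{lemma}

\begin{proof}
Given $\zeta\in\Tt$, choose $P$ so that $P(g)$ equals $1$ at $\zeta$ and $0$ at the other points of $\Tt\cap f^{-1}(f(\zeta))$.

Suppose first that $f(\zeta)\notin S$, and straighten the edge by a conformal map. We find that $\int_I\frac{e(x)+\eta(x)}{x-y}\,dx$ is bounded for nonreal $y$ near $0$. Here $I$ is a real interval about $0$, $e$ represents $1_E$ near $\zeta$, and $\|\eta\|_\infty$ is as small as we wish if $I$ is short.

Put $F(y)=\exp\int_I\frac{e(x)\,dx}{x-y}$. By Zygmund's theorem on the exponential integrability of conjugate functions, applied to $\eta$, both $F$ and $1/F$ are locally $H^1$ in the upper half-plane near $0$. Their boundary values are real, with sign $(-1)^{e(x)}$. So both continue analytically across the axis, and $e$ is almost everywhere constant near $0$.

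Hence $E$ is, up to a null set, a finite union of arcs. Suppose that $\zeta$ is an endpoint, and let $\lambda\to\lambda_0=f(\zeta)$ along a half-line tangent to no edge. Then $|f-\lambda|\ge c(|f-\lambda_0|+|\lambda-\lambda_0|)$ on $\Tt$. The integral is therefore $(\pm1+o(1))\log|\lambda-\lambda_0|$, which is unbounded. So $E$ has no endpoint.
\end{proof}

Let $\mu$ annihilate $\cala$. For $P\in\Cc[x]$ and $\lambda\notin\Sigma$, put
\[
L_\lambda(P)=\frac1{2\pi i}\int\frac{P(g)\,d\mu}{f-\lambda}.
\]
We also apply $L_\lambda$ to polynomials whose coefficients depend on $\lambda$.

\begin{proposition}\label{density}
There is a function $k$, holomorphic on $\Dd\setminus f^{-1}(S)$ and locally $H^1$ at each point of $\Tt\setminus f^{-1}(S)$, such that $d\mu=k\,df$ on $\Tt\setminus f^{-1}(S)$ and
\begin{equation}\label{trace}
L_\lambda(P)=\sum_{z\in\Dd,\ f(z)=\lambda}k(z)P(g(z)),\qquad\lambda\notin\Sigma\cup S .
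\end{equation}
\end{proposition}

\begin{proof}
Write $d\mu=\kappa\,df+d\mu_s$, with $\mu_s$ singular. Orient the edges, and denote their left and right sides by $+$ and $-$. For $\zeta\in\Tt\setminus f^{-1}(S)$, let $\epsilon(\zeta)=\pm1$ be the side to which $f$ sends the part of $\Dd$ near $\zeta$. At almost every point $\lambda$ of an edge the nontangential limits $L^\pm_\lambda$ exist, and
\begin{equation}\label{jump}
L^+_\lambda(P)-L^-_\lambda(P)=\sum_{\zeta\in\Tt,\ f(\zeta)=\lambda}\epsilon(\zeta)\kappa(\zeta)P(g(\zeta)).
\end{equation}
In the unbounded face, $L_\lambda=0$.

\smallskip\noindent
{\bf Step 1.} {\em Each face $U$ carries a monic polynomial $Q_U(\lambda,x)$ in $x$, with bounded holomorphic coefficients, that has the following property. For $\lambda$ outside a discrete subset of $U$, and for almost every boundary point, the roots of $Q_U$ are simple and $L_\lambda$ is a combination, with nonzero coefficients, of the evaluations at these roots.}

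We proceed from the unbounded face by crossing edges. By \eqref{jump}, we may assume that on a boundary set of $U$ of positive length, $L_\lambda$ is a combination of exactly $s$ evaluations. The determinant $\det(L_\lambda(x^{i+j}))_{0\le i,j<s}$ is nonzero on that set, so it does not vanish identically in $U$.

Define the monic polynomial $Q_U$ of degree $s$ by $L_\lambda(x^iQ_U)=0$ for $0\le i<s$. Its coefficients are meromorphic and have nontangential limits almost everywhere. On the boundary set, its roots are the $s$ evaluation points. By Privalov's uniqueness theorem, $L_\lambda(x^iQ_U)\equiv0$ for all $i$. Also, the determinant and the discriminant of $Q_U$ are nonzero off a discrete set and at almost every boundary point. At such points $L_\lambda$ has the stated form. Finally, $|L_\lambda(x^j)|\le C_\lambda\|g\|_\infty^j$ for $\lambda\in U$. So the roots are bounded by $\|g\|_\infty$, and the coefficients are bounded and holomorphic.

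\smallskip\noindent
{\bf Step 2.} {\em $Q_U$ divides $R_U(\lambda,x)=\prod_{z\in\Dd,\,f(z)=\lambda}(x-g(z))$.}

Let $G_U$ be the quotient of $Q_U$ by its monic greatest common divisor with $R_U$, over the field of meromorphic functions on $U$. The roots of $G_U$ are bounded, so its coefficients are bounded and holomorphic. Neither the resultant of $G_U$ and $R_U$ nor the discriminant of $R_U$ vanishes identically.

Fix $\lambda$ on an edge, outside a null set. Let $X^0$ be the list of values of $g$ on $f^{-1}(\lambda)\cap\Dd$. Let $X^\pm$ be the list of its values at the points $\zeta\in f^{-1}(\lambda)\cap\Tt$ with $\epsilon(\zeta)=\pm1$. The roots of $R_U$ on the two sides are $X^0\cup X^+$ and $X^0\cup X^-$, and they are simple.

Moreover $X^+\cap X^-=\emptyset$ almost everywhere. This is clear in the separating case. In the other case, suppose that two branches $\zeta_1,\zeta_2$ with opposite signs had $g\circ\zeta_1=g\circ\zeta_2$ on a small set $E_0$ of positive length. Then $\zeta_1(E_0)\cup\zeta_2(E_0)$ would be a cycle.

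Let $Y^\pm$ be the sets of roots of $G_U$ on the two sides. Thus $Y^\pm$ is the support of $L_\lambda^\pm$ with $X^0\cup X^\pm$ removed. By \eqref{jump}, $Y^+\setminus X^-=Y^-\setminus X^+$. Define
\[
E=\{\zeta\in\Tt: g(\zeta)\in Y^{-\epsilon(\zeta)}\text{ at }\lambda=f(\zeta)\},\qquad
Z_P(\lambda)=\sum_{G_U(\lambda,y)=0}P(y).
\]
The function $Z_P$ is bounded, holomorphic in each face, and zero near $\infty$. Its jump across an edge is
\[
\sum_{y\in Y^+\cap X^-}P(y)-\sum_{y\in Y^-\cap X^+}P(y)=-\sum_{\zeta\in E,\ f(\zeta)=\lambda}\epsilon(\zeta)P(g(\zeta)).
\]
Cauchy's formula, summed over the faces, gives
\[
Z_P(\lambda)=-\frac1{2\pi i}\int_E\frac{P(g)\,df}{f-\lambda}.
\]
Expanding at $\infty$, we get $\int_Eh\,df=0$ for all $h\in\cala$. By the absence of cycles, or by Lemma \ref{nocycle}, $E$ is null or has full measure. If it had full measure, $Z_1=\deg G_U$ would be negative on $f(\Dd)\setminus\Sigma$. So $E$ is null, and $G_U=1$.

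\smallskip\noindent
{\bf Step 3.} Step 2 gives \eqref{trace}, where $k$ is defined off $f^{-1}(\Sigma\cup S)$ by
\begin{equation}\label{kdef}
k(z)\prod_w(g(z)-g(w))=L_{f(z)}\Big(\prod_w(x-g(w))\Big).
\end{equation}
Here $w$ runs through the other points of the fiber of $z$ in $\Dd$. The values in $X^0,X^+,X^-$ are all distinct, so \eqref{jump} shows that $k$ has boundary values $\kappa$ almost everywhere on $\Tt$.

Take a small disk $\Delta$ centered on an edge. Each inverse branch of $f$ takes values in $\Dd$ either on all of $\Delta$ or on one half of it; call these branches full and partial. For a partial branch, the right side of \eqref{kdef} is of Smirnov class in the half-disk. The factors $g(z)-g(w)$ are outer there, either by the hypothesis on $\Gamma$ or, in the separating case, because they are bounded away from $0$. So $k$ is of Smirnov class there, with integrable boundary values on the edge. It is therefore locally $H^1$.

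Consequently, the sum of the terms of \eqref{trace} from the full branches differs from the Cauchy integral of $f_*(P(g)\mu_s)$ by a function holomorphic in $\Delta$.

If $\mu$ is not assumed absolutely continuous, let $R(\lambda,x)=\prod(x-g(z(\lambda)))$, the product being over the full branches. Its coefficients are holomorphic in $\Delta$. The sum just considered vanishes for $RP$, so $f_*(R(f,g)P(g)\mu_s)=0$ on $\Delta$ for all $P$. As $g$ is continuous and separates the fibers in $\overline\Dd$ over $\Delta$, it follows that $\mu_s=0$ over $\Delta$.

In all cases, then, the sum over the full branches is holomorphic in $\Delta$. Solving the Vandermonde system shows that $k$ is holomorphic along each full branch.
\end{proof}

Let $X=f^{-1}(S)\cap\overline\Dd$, and choose small disjoint coordinate disks $U_{z_0}$ about the points $z_0\in X$. Cauchy's theorem on the rest of $\Dd$ gives
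\begin{equation}\label{residues}
\int h\,d\mu=\sum_{z_0\in X}\Big(\mu(\{z_0\})h(z_0)+\int_{\partial(\Dd\cap U_{z_0})}hk\,df\Big).
\end{equation}
By \eqref{kdef}, $k$ has at most poles at the points above $S\setminus\Sigma$. It remains to study $k$ above a point $\lambda_0\in S\cap\Sigma$.

We pass to the $\omega$-plane of Section \ref{level}, and put $k_a=k\circ z_a$. The function $\omega^{M-1}L_{\lambda_0+\omega^M}(P)$ is the sum of a holomorphic function and the Cauchy integral of a finite measure on the rays. Hence
\begin{equation}\label{total}
\sum_ak_aP(g_a)\ \text{ is moderate for every polynomial }P .
\end{equation}
For a partial sheet, $k_a$ is integrable on both sides, since $k\,df$ is a finite measure.

\subsection{Proof of Theorem \ref{main}}

We shall show that each $k_a$ is moderate. It is not enough to apply \eqref{kdef} cell by cell, because the values of $k_a$ on the rays inside its sector are not yet controlled. Instead we eliminate the sheets in a suitable order.

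A \emph{system} on a sector $J$ is a finite family of sectors $J_a\subset J$, with bounded holomorphic functions $g_a$ and holomorphic functions $K_a$ on $J_a$, such that
\begin{itemize}
\item $g_a-g_b$ is outer on $J_a\cap J_b$ for $a\ne b$;
\item $\sum_aK_aP(g_a)$ is moderate on $J$ for every polynomial $P$.
\end{itemize}
The second property then holds also for polynomials whose coefficients are bounded and holomorphic in each cell. Outer functions remain outer on smaller sectors.

Call a member $a$ \emph{good} if $K_a$ is tame on the initial side of $J_a$, and also on its final side unless that is the final side of $J$.

\begin{lemma}\label{elim1}
If all members of a system are good, then every $K_a$ that is tame on both sides is moderate.
\end{lemma}

\begin{proof}
Among the members tame on both sides, choose one, $a$, whose final side $\beta$ comes first. It suffices to show that $K_a$ is moderate, since $a$ can then be deleted and the argument repeated.

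Every $J_b$ that meets $J_a$ reaches $\beta$. So $J_a\cap J_b$ is a sector $(\alpha_j,\beta)$, where $\alpha_0<\alpha_1<\dots<\alpha_s<\beta$ are rays and $\alpha_0$ is the initial side of $J_a$. Put $\alpha_{s+1}=\beta$. Let $v_j$ be the product of the $g_a-g_b$ over those $b\ne a$ with $J_a\cap J_b=(\alpha_j,\beta)$. It is outer on $(\alpha_j,\beta)$. Put $F_{-1}=K_a$, and $F_j=K_av_0\cdots v_j$ on $(\alpha_j,\beta)$.

On $(\alpha_j,\alpha_{j+1})$, the other members present are exactly those occurring in $v_0,\dots,v_j$. Taking $P=\prod(x-g_b)$ over them shows that $F_j$ is moderate on $(\alpha_j,\alpha_{j+1})$. In particular, $F_s$ is moderate on $(\alpha_s,\beta)$.

Suppose that $F_j=v_jF_{j-1}$ is moderate on $(\alpha_j,\beta)$. The function $F_{j-1}$ is tame on $\beta$. It is also tame on $\alpha_j$. For $j=0$ this is the hypothesis, and for $j\ge1$ it holds because $F_{j-1}$ is holomorphic across $\alpha_j$ and moderate on the other side. By Lemma \ref{PL}, $F_{j-1}$ is moderate on $(\alpha_j,\beta)$, and hence on its whole domain. Descending to $j=0$ finishes the proof.
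\end{proof}

\begin{lemma}\label{elim2}
Suppose that all members of a system are good except those of a subfamily $I$. Suppose that for $a\in I$ the sector $J_a$ starts at the initial side of $J$, and $K_a$ is integrable on its final side. Then $\sum_{a\in I}K_aP(g_a)$ is moderate for every $P$.
\end{lemma}

\begin{proof}
We use induction on the size of $I$, the case $I=\emptyset$ being trivial. Choose $l\in I$ with $J_l$ largest. On $J_l$, the functions $(g_a-g_l)K_a$, $a\ne l$, form a system of the same kind, with subfamily $I\setminus\{l\}$. By induction, $\sum_{a\in I}(g_a-g_l)K_aP(g_a)$ is moderate for all $P$. Dividing $P(x)-P(g_l)$ by $x-g_l$, we deduce that
\begin{equation}\label{merge}
\sum_{a\in I}K_aP(g_a)-TP(g_l)\ \text{ is moderate, where }T=\sum_{a\in I}K_a .
\end{equation}

The function $T$ is tame on the final side of $J_l$. It is tame on the initial side because it differs from the moderate function $\sum_aK_a$ by terms from good members. By (d), it differs by a moderate function from a function $T'$ holomorphic in $J_l$.

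Replace the subfamily $I$ by the single member $(J_l,g_l,T')$. By \eqref{merge} this gives a system, and all its members are good. Lemma \ref{elim1} shows that $T'$ is moderate, and \eqref{merge} concludes the proof.
\end{proof}

We return to \eqref{total}. If $z_a$ is a partial sheet and $b\ne a$, then $g_a-g_b=(z_a-z_b)\Gamma(z_a,z_b)$ is outer on the common sector. Indeed, $(z_a,z_b)$ avoids $V_0$ when the radius is small, and $z_a-z_b$ is a power of $\omega$ times a unit.

Let $R(x)=\prod(x-g_b)$, the product being over the full sheets, and put $K_a=k_aR(g_a)$ for the partial sheets. By \eqref{total}, applied to $RP$, these restrict to a system on any sector of opening at most $\pi/4$.

Fix a partial sheet $a$, with initial side $\alpha$. Let $J$ run from $\alpha$ to the last final side of a partial sheet that contains $\alpha$ or starts there. Let $I$ consist of the partial sheets that contain $\alpha$ in their interior. By Lemma \ref{elim2}, these can be deleted from the system on $J$. By Lemma \ref{elim1}, $K_a$ is then moderate. Since $R(g_a)$ is outer, Lemma \ref{PL} shows that $k_a$ is moderate.

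The part of \eqref{total} coming from the full sheets is therefore moderate. For two full sheets, $g_a-g_b$ is a nonzero holomorphic germ at $0$. Solving the Vandermonde system shows that these $k_a$ are moderate too.

By (c), $k$ has at most poles at the points of $X\cap\Dd$. At a point of $X\cap\Tt$ the integral in \eqref{residues} vanishes, by the last part of Lemma \ref{PL} applied to $\omega^{M-1}k_a$. So \eqref{residues} is the assertion of Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{sepcase}}

We are now in the separating case. Fix $z_0\in X$ above $\lambda_0$. In each cell, let $R_1$ be the product of the $x-g_a$ over the sheets with $z_a(0)=z_0$, and $R_2$ the product over the other sheets. Their resultant is bounded away from $0$. So $1=A_1R_1+A_2R_2$, where $A_1,A_2$ are polynomials with bounded holomorphic coefficients. Applying \eqref{total} to $PA_2R_2$ shows that \eqref{total} remains true when the sum is restricted to the sheets at $z_0$.

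If $z_0\in\Dd$, it follows as above that $k$ has at most a pole there. Its term in \eqref{residues} then vanishes when $h$ has a zero of high order at $z_0$.

Let $z_0=\zeta\in\Tt$. We identify $\Omega$ with the sector of one sheet at $\zeta$, so that $\sigma$ becomes a rotation permuting the rays. For $t\in\Omega$, let $t_j$ be the point with modulus $|t|$ and argument $\arg t+2\pi j/n$. If that argument lies between $\vartheta_-$ and $\vartheta_+$, put $k_j=k(t_j)$ and $g_j=g(t_j)$. Otherwise put $k_j=0$. Thus $\sum_jk_jP(g_j)$ is moderate.

\smallskip\noindent
{\bf Step 1: the nonsingular indices.} For $l\ge0$, define
\[
T_l(t)=\sum_{j\ge l}k_j\prod_{0\le i<l}(g_j-g_i)\quad\text{on }W_l,
\]
and $T_l=0$ elsewhere. It is nearly holomorphic in $W_l$, by (d). Subtracting term by term gives, for $l\ge1$,
\begin{equation}\label{neville}
T_l(t)-T_l(t_1)=u_l(t)\,T_{l-1}(t_1),\qquad t\in W_l .
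\end{equation}

On $W_{l-1}\setminus\sigma W_l$ no negative index $j$ is present, so $T_{l-1}$ is moderate there. If $W_l$ is not empty, it follows that $T_{l-1}$ is tame on the initial side of $\sigma W_l$. It is tame on the final side as well, where it reduces to a single term. So if $T_l$ is moderate and $l$ is not a singular index, \eqref{neville} and Lemma \ref{PL} show that $T_{l-1}$ is moderate. The induction starts at any $l$ with $W_l$ empty.

If $\zeta$ has no singular index, we find that $T_0$ is moderate, and so is $k=T_0(t)-T_0(t_1)$. The integral in \eqref{residues} then vanishes by Lemma \ref{PL}. From now on, let $m$ be the singular index. We have shown that $T_m$ is moderate.

\smallskip\noindent
{\bf Step 2: partial sums along $\sigma^m$.} On $W=W_m$ put
\[
\psi^+=\sum_{j\ge1}k_{jm},\qquad\psi^-=\sum_{j\le0}k_{jm},\qquad\Psi=u_m\psi^+ ,
\]
and extend these functions by zero. We claim that $\Psi$ is moderate.

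Let $R(x)=\prod_{0\le i<m}(x-g_i)$. Since $k_j=\psi^+(t_{j-m})-\psi^+(t_j)$ for $j\ge m$,
\begin{equation}\label{slab}
T_m=\sum_{j\ge0}\psi^+(t_j)\big(R(g_{j+m})-R(g_j)\big)=D\Psi+\sum_{j\ge1}b_j\Psi(t_j).
\end{equation}
Here the $b_j$ are bounded, and $D=\prod_{0<i<m}(g_m-g_i)$. The function $D$ is outer on $W$, since no index below $m$ is singular.

Consider first the part of $W$ where $t_1\notin W$. There $\Psi=u_mk_m$ is holomorphic, and $D\Psi=T_m$ is moderate. On the final side $\Psi$ is tame. On the initial side the points $t_1,\dots,t_m$ lie in a central region; in the case of a cusp they lie in $\Pi$. So $|D|\ge c|t|^N$ there by Lemma \ref{heine}(3), and $\Psi$ is tame on that side too. By Lemma \ref{PL}, $\Psi$ is moderate on this part of $W$.

On the rest of $W$ the points $t_1,\dots,t_m$ again lie in a central region, so $|D|\ge c|t|^N$. The claim now follows from \eqref{slab}, by induction on the number of $j\ge1$ with $t_j\in W$.

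Repeating Steps 1 and 2 with the direction of rotation reversed shows that $u_m\psi^-$ is moderate as well.

\smallskip\noindent
{\bf Step 3: traces.} For a function $h$ on $\Omega$, put $F_h=\sum_jk_{jm}h(t_{jm})$ and $\delta h=h\circ\sigma^m-h$. Summation by parts gives
\begin{equation}\label{abel}
F_h=hF_1+\sum_{j\ge0}(\psi^+\delta h)(t_{jm})-\sum_{j<0}(\psi^-\delta h)(t_{jm}).
\end{equation}
For $h=P(g)$ we have $|\delta h|\le C|u_m|$, so the last two sums are moderate by Step 2.

Add \eqref{abel} over the $m$ points $t_i$ that lie in $\Pi$. The left sides add up to the moderate function $\sum_jk_jP(g_j)$. Hence $\sum_{t_i\in\Pi}F_1(t_i)P(g_i)$ is dominated by moderate functions, for every $P$. By Lemma \ref{heine}(3), the Vandermonde determinant of these $g_i$ is at least $c|t|^N$ in modulus. Therefore $F_1$, which is invariant under $\sigma^m$, is moderate.

On the initial side of $W$ we have $\psi^+=F_1-k$, and on the final side $\psi^+=k_m$. So $\theta\psi^+$ is tame on both sides, and it is nearly holomorphic by (d). Since $u_m/\theta$ is outer, Lemma \ref{PL} shows that $\theta\psi^+$ is moderate. So is $\theta\psi^-=\theta(F_1-\psi^+)$.

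Let $\calb'$ be the space of $h\in H^\infty(\Omega')$ with $|\delta h|\le C|\theta|$ for some $C$. By \eqref{abel}, for $h\in\calb'$ the function $F_h$ is dominated by a multiple of a fixed sum of moduli of moderate functions.

Regard $F_h\,df/d\tau$ as a function of $\tau$. Its jumps form a finite measure, the image of $hk\,df$ on the sides of $\Omega'$. Subtracting the Cauchy integral of this measure leaves a function holomorphic in a punctured disk. By the area estimate in (c), it has at most a pole, of order at most some $N\ge1$ independent of $h$. Thus $\tau^NF_h\,df/d\tau$ differs from the Cauchy integral of its own jumps by a function holomorphic at $0$. Integrating over a circle gives
\begin{equation}\label{vanish}
\int_{\partial(\Dd\cap U_\zeta)}\tau^Nhk\,df=0\qquad\text{for all }h\in\calb',
\end{equation}
where $U_\zeta=\{|t|<r/3\}$.

\smallskip\noindent
{\bf Step 4: conclusion.} Let $h\in\calb_\zeta$ with $\hat h=O(\tau^N)$, and put $u=\delta h$. In \eqref{split} we then have $\phi_N=O(\tau^N)$, so $\phi_N\in\tau^N\calb'$.

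Fix an integer $N'>Nn/m$, and put $v_\varepsilon=u\cdot(t/(t+\varepsilon))^{N'}$. Since $u$ tends to $0$ at the vertex, $v_\varepsilon\to u$ uniformly on $W$ as $\varepsilon\to0$. By Lemma \ref{heine}(1),
\[
\calh_Nv_\varepsilon=\tau^N\calh_0(v_\varepsilon/\tau^N)\in\tau^N\calb',
\]
and these functions converge uniformly to $\calh_Nu$. So $h$ is a uniform limit of elements of $\tau^N\calb'$. By \eqref{vanish}, and since $h(\zeta)=0$, its term in \eqref{residues} vanishes.

Taking the largest $N$ needed at the finitely many points of $X$ proves the proposition. \qed

\end{document}
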